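\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prd}[1]{\Pi_{#1}\,}
\newcommand{\sm}[1]{\Sigma(#1).\,}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\trunc}[2]{\lVert #2\rVert_{#1}}
\newcommand{\ptrunc}[1]{\lVert #1\rVert}
\newcommand{\unit}{\mathbf 1}
\newcommand{\bool}{\mathbf 2}
\newcommand{\UU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sn}{\mathbb S}
\newcommand{\ttfc}{\mathfrak C}
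\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Nn}{\mathcal N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\cosk}{\mathsf{cosk}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\newcommand{\tow}[2]{\mathrel{{\xrightarrow{#1}}_{#2}}}

\title{The General Universal Property of Higher Truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraus has shown that, in a type-theoretic fibration category with Reedy $\omega^\op$-limits, a function $\ptrunc A \to B$ into an arbitrary type amounts to a function $A \to B$ with an infinite tower of coherence conditions. He conjectured that functions $\trunc n A \to B$ can be described in the same way, as natural transformations out of the $[n+1]$-coskeleton of $A$. We prove this for every $n$, provided that truncations commute with identity types, as they do under univalence. We show that without this proviso the conjecture is false for every $n \geq 0$. If $B$ is an $m$-type, the tower can be cut off at level $m+1$, which is optimal for $m > n$.

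We also remove the Reedy limits from the original theorem. Its tower can be defined by recursion on an internal natural number, and the theorem can be proved for arbitrary $B$ in Martin-L\"of type theory with a universe, function extensionality and propositional truncations.
\end{abstract}

\maketitle

\section{Introduction}

For $n \geq -1$, the $n$-truncation $\trunc n A$ of homotopy type theory reflects a type $A$ into the $n$-types \cite[Section 7.3]{book}. Its universal property describes the functions $\trunc n A \to B$ when $B$ is an $n$-type. For other $B$, one would like to know what has to be added to a function $A \to B$ in order to obtain a function on $\trunc n A$.

Kraus \cite{kraus} answered this for the propositional truncation $\ptrunc A \equiv \trunc{-1} A$. He defines the type $A \tow\omega{} B$ of \emph{coherently constant} functions as the type of natural transformations from the semi-simplicial diagram $A, A^2, A^3, \ldots$ to a fibrant replacement $\Ee B$ of the constant diagram on $B$. His main theorem \cite[Theorem 9.5]{kraus} is an equivalence
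\begin{equation}\label{eq:kraus}
(\ptrunc A \to B) \;\simeq\; (A \tow\omega{} B).
\end{equation}
It holds in every type-theoretic fibration category with function extensionality, propositional truncations and Reedy $\omega^\op$-limits. The right-hand side is the limit of a tower of types $A \tow{[k]}{} B$, where $k$ is a number of the meta-theory.

Two limitations of this theorem are discussed in \cite[Section 11]{kraus}. The first is that it only treats $n \equiv -1$. Kraus conjectures that functions $\trunc n A \to B$ correspond to natural transformations from the $[n+1]$-coskeleton of $A$ to $\Ee B$. We write $A \tow\omega n B$ for the type of these. The closest result that we know is due to Capriotti, Kraus and Vezzosi \cite{ckv}: if $B$ is an $(n+1)$-type, a function $A \to B$ factors through $\trunc n A$ exactly if it is null on all $(n+1)$-st loop spaces. They point out that their elementary proof needs univalence only for the equivalence
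\begin{equation}\label{eq:effective}
\trunc{j-1}{a = a'} \;\simeq\; (|a|_j = |a'|_j).
\end{equation}
We call truncations \emph{effective} if they satisfy \eqref{eq:effective}.

We settle the conjecture. If truncations are effective, then
\[
(\trunc n A \to B) \;\simeq\; (A \tow\omega n B)
\]
for all $n \geq -1$ and all types $A$ and $B$ (Theorem~\ref{thm:main}). For $n \equiv -1$ the hypothesis is empty, and we recover \eqref{eq:kraus}. If $B$ is an $m$-type, the levels up to $m+1$ suffice and Reedy limits are not needed (Theorem~\ref{thm:finite}). On the other hand, the conjecture is false in the generality in which \eqref{eq:kraus} holds. For each $n \geq 0$, we give a model with all truncations and Reedy limits in which the two sides are not equivalent (Theorem~\ref{thm:counter}). The theorem of \cite{ckv} fails in this model as well.

In an $\infty$-topos, the positive result is an instance of descent along bounded hypercovers \cite[Lemma 6.5.3.9]{htt}, and our induction is modelled on the classical proof of that fact (see e.g.\ \cite[Lemma 4.2]{di}). A type-theoretic fibration category need not have any colimits, so we carry out the argument with limits only.

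The second limitation is the assumption of Reedy limits, which the syntax of type theory does not provide. Kraus asks whether there is a family $\N \to \UU$ whose value at each numeral $k$ is equivalent to $A \tow{[k]}{} B$. He expects that there is none, and conjectures that the finite cases of \eqref{eq:kraus} cannot be proved for a variable truncation level. We construct such a family (Theorem~\ref{thm:compare}) and prove \eqref{eq:kraus} for it internally, both for arbitrary $B$ and for a variable truncation level (Theorem~\ref{thm:internal}).

Other internal descriptions of $\ptrunc A \to B$ follow from the presentations of $\ptrunc A$ as a sequential colimit by van Doorn \cite{vandoorn}, Kraus \cite{kraus16} and Rijke \cite{rijke}; see also the coinductive formulation in \cite{lenses}. These come from higher inductive types and give different towers. Our recursion gives the tower of \cite{kraus} itself. It is dual to Kelly's construction of free algebras \cite{kelly}, applied to the join with $A$, a pattern that is familiar in type theory from Brunerie's James construction \cite{brunerie}. It uses neither univalence nor higher inductive types, and no axiom of the kind with which Aberl\'e \cite{aberle} has recently defined semi-simplicial types.

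\medskip
\noindent\textbf{Contents.}
Section~\ref{sec:low} explains both constructions at the lowest levels. In Section~\ref{sec:ttfc} we express types of natural transformations as homotopy limits, and in Section~\ref{sec:cosk} we introduce coskeleta. The conjecture is proved in Section~\ref{sec:main} and its finite cases in Section~\ref{sec:finite}. Section~\ref{sec:counter} contains the counterexample. The internal tower is constructed in Section~\ref{sec:internal} and compared with the original one in Section~\ref{sec:compare}. Section~\ref{sec:conclusions} says what remains open.

\medskip
\noindent\textbf{Notation.}
We follow \cite{book} for type theory, but write $\sm{a:A}B(a)$ for dependent pair types as in \cite{kraus}. We assume the judgmental $\eta$-rules for $\unit$, $\Sigma$ and $\Pi$. For $\infty$-categories we follow \cite{htt}, and $\Map$ denotes a mapping space. We write $\Delta$ for the simplex category and $\Delta_+$ for its subcategory of injections. Restriction from $\Delta$ to $\Delta_+$ does not change limits \cite[Lemma 6.5.3.7]{htt}. By $\lim_{j \leq k}$ we mean the limit over the full subcategory of $\Delta_+$ on $[0], \ldots, [k]$. The $r$-skeleton of a simplicial set $K$ is $\sk_r K$, and both $\sk_{-1}K$ and $\Sn^{-1}$ are empty.

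\section{The Lowest Levels}\label{sec:low}

This section serves as motivation and is not used in the proofs.

\subsection{Functions out of the Set Truncation}

Let $n \equiv 0$. The $[1]$-coskeleton of $A$ consists of points, paths, and triangles that need not commute. Up to equivalence, the first three components of an element of $A \tow\omega 0 B$ are therefore
\begin{align*}
f &: A \to B,\\
c &: \prd{a,a':A} (a = a') \to f(a) = f(a'),\\
d &: \prd{a,a',a'':A}\prd{p : a = a'}\prd{q : a' = a''}\prd{r : a = a''} c(p) \cdot c(q) = c(r).
\end{align*}
From $d$ we obtain $c(\refl) = \refl$, and then $c(p) = c(r)$ for parallel $p$ and $r$. Suppose that $B$ is a $1$-type. By \eqref{eq:kraus}, $c$ extends to $\ptrunc{a = a'}$. If this type is equivalent to $|a|_0 = |a'|_0$, then $c$ and $d$ make $f$ coherently constant on each fibre of $A \to \trunc 0 A$, and a second use of \eqref{eq:kraus} gives a function $\trunc 0 A \to B$. In general, we will use \eqref{eq:kraus} once for each dimension from $0$ to $n+1$.

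\subsection{Generating the Conditions Recursively}

Now let $n \equiv -1$. Given $f : A \to B$, put $D_1 \defeq \sm{b:B}\prd{a:A} b = f(a)$. A proof $c : \prd{a,a':A} f(a) = f(a')$ is the same as a lift of $f$ to $D_1$. Given $c$, put
\[
D_2 \defeq \sm{(b,u) : D_1} \prd{a,a':A} u(a) \cdot c(a,a') = u(a').
\]
A further lift to $D_2$ is a proof that $c$ makes all triangles commute. For fixed $a$, the new component of $D_2$ says that the path $u(a) : b = f(a)$ lifts to a path in $D_1$ from $(b,u)$ to $(f(a), c(a,-))$. This description no longer mentions triangles, and we will see that it can be repeated unchanged at every level.

\section{Fibration Categories and Their Localisations}\label{sec:ttfc}

Throughout, $\ttfc$ is a type-theoretic fibration category in the sense of Shulman \cite{shulman} which satisfies function extensionality. Its objects are called \emph{types}. We write $\CC$ for the $\infty$-category obtained by inverting the homotopy equivalences. We rely on the following results of Szumi{\l}o \cite{szumilo} and Kapulkin \cite{kapulkin}; see also \cite[Sections 7.5 and 7.6]{cisinski} and \cite[Section 3]{shulman}.

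\begin{proposition}\label{prop:loc}
The $\infty$-category $\CC$ has finite limits and is locally cartesian closed. The set $\pi_0\Map(X,Y)$ consists of the homotopy classes of morphisms $X \to Y$ in $\ttfc$. The functor $\ttfc \to \CC$ preserves the terminal object, pullbacks of fibrations, and dependent products. The category of fibrations over $\Gamma$ localises to the slice $\CC_{/\Gamma}$. \qed
\end{proposition}

In particular, limits of finite Reedy fibrant diagrams are preserved, identity types become diagonals, and $m$-types become $m$-truncated objects. Every equivalence in $\CC$ is represented by a homotopy equivalence in $\ttfc$.

If $\ttfc$ has \emph{Reedy $\omega^\op$-limits} \cite[Definition 11.4]{shulman}, then every tower of fibrations has a limit. Moreover, the limit of a Reedy fibration between such towers is a fibration, and the limit of a levelwise homotopy equivalence is a homotopy equivalence.

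\begin{lemma}\label{lem:countable}
If $\ttfc$ has Reedy $\omega^\op$-limits, then $\CC$ has countable limits, and $\ttfc \to \CC$ preserves limits of towers of fibrations.
\end{lemma}
\begin{proof}
A countable product is the limit of its partial products. Thus countable products exist in $\ttfc$ and preserve fibrations and homotopy equivalences, hence also relative path objects. For $f : \Gamma \to X$, the set $\pi_j(\Map(\Gamma,X),f)$ consists of the fibrewise homotopy classes of lifts of $f$ along $\sm{x:X}\Omega^j(X,x) \to X$. This fibration and its relative path object are built from path objects and pullbacks, so they commute with countable products. It follows that $\Map(\Gamma, \prod_i X_i) \to \prod_i \Map(\Gamma,X_i)$ is bijective on components and on all homotopy groups. Hence $\CC$ has countable products, and therefore countable limits.

Given a tower $F$ of fibrations $\pi : F_{i+1} \to F_i$, let $F'_k$ be the type of tuples $(x_0,\ldots,x_k)$ with paths $\pi(x_{i+1}) = x_i$. Reflexivity defines a levelwise homotopy equivalence $F \to F'$ of towers of fibrations, so that $\lim F \simeq \lim F'$. The type $\lim F'$ is the pullback of the product of the path fibrations of the $F_i$ along $x \mapsto (\pi(x_{i+1}),x_i)_i$. This is the usual formula for the limit of $F$ in $\CC$.
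\end{proof}

For a type $B$, the \emph{equality semi-simplicial type} $\Ee B : \Delta_+^\op \to \ttfc$ of \cite[Sections 5 and 6]{kraus} is Reedy fibrant and receives a levelwise homotopy equivalence from the constant diagram on $B$. Nothing else about it will be needed. We write $M_k$ for matching objects. For any $X : \Delta_+^\op \to \ttfc$, the types of natural transformations from $X$ to $\Ee B$ are given by $\Nn_{-1} \defeq \unit$ and
\begin{equation}\label{eq:N}
\Nn_k(X,B) \defeq \Nn_{k-1}(X,B) \times_{(X_k \to M_k\Ee B)} (X_k \to \Ee B_k).
\end{equation}
They are defined together with evaluation maps $\Nn_k \times X_j \to \Ee B_j$, strictly natural in $j \leq k$ \cite[Section 7]{kraus}. If $\ttfc$ has Reedy $\omega^\op$-limits, then $\Nn_\omega(X,B)$ is the limit of this tower.

\begin{lemma}\label{lem:N}
In $\CC$ we have $\Nn_k(X,B) \simeq \lim_{j \leq k} B^{X_j}$, compatibly with the projections. If $\ttfc$ has Reedy $\omega^\op$-limits, then $\Nn_\omega(X,B) \simeq \lim_{[j] \in \Delta_+} B^{X_j}$.
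\end{lemma}
\begin{proof}
For semi-simplicial diagrams $Y$ and $E$ in $\CC$, let $\Nat_k(Y,E)$ be the space of natural transformations in degrees up to $k$. By \cite[Proposition A.2.9.14]{htt},
\begin{equation}\label{eq:reedy}
\Nat_k(Y,E) \simeq \Nat_{k-1}(Y,E) \times_{\Map(Y_k, M_kE)} \Map(Y_k,E_k).
\end{equation}
Evaluation induces maps $\Map(\Gamma,\Nn_k) \to \Nat_k(\Gamma \times X, \Ee B)$, natural in $\Gamma$. Comparing \eqref{eq:N} and \eqref{eq:reedy}, we see by induction that they are equivalences. As $\Ee B$ is constant in $\CC$, the codomain is $\lim_{j \leq k}\Map(\Gamma, B^{X_j})$. The second claim follows from Lemma~\ref{lem:countable}.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $F$ be a diagram of $m$-truncated objects, indexed by $\Delta_+$, in an $\infty$-category with finite limits. Then $F$ has a limit, namely $\lim_{j \leq m+1} F_j$.
\end{lemma}
\begin{proof}
By the Yoneda lemma we may assume that $F$ is a diagram of spaces. The $k$-th latching object of the terminal diagram is $\Sn^{k-1}$. The dual of \eqref{eq:reedy} thus shows that $\lim_{j \leq k}F_j \to \lim_{j \leq k-1}F_j$ is a pullback of $F_k \to F_k^{\Sn^{k-1}}$. The latter map is an equivalence for $k \geq m+2$.
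\end{proof}

\section{Coskeleta and Connective Maps}\label{sec:cosk}

\begin{definition}[{\cite[Section 11]{kraus}}]
For $r \geq 0$, the \emph{$[r]$-coskeleton} $\cosk_r A$ is the Reedy fibrant diagram which agrees with $\Ee A$ in degrees up to $r$ and equals its own matching object in each higher degree. We put
\[
(A \tow{[k]}n B) \defeq \Nn_k(\cosk_{n+1}A, B), \qquad (A \tow\omega n B) \defeq \Nn_\omega(\cosk_{n+1}A,B).
\]
\end{definition}

The diagram $\cosk_0 A$ is equivalent to $[k] \mapsto A^{k+1}$. For $n \equiv -1$ we therefore get the types of \cite{kraus} up to equivalence, and we omit the index.

For a finite simplicial set $K$, let $A^K$ be the cotensor in $\CC$, that is, the limit of the constant $K$-shaped diagram on $A$. It is contravariant in $K$, inverts weak homotopy equivalences, and turns pushouts along monomorphisms into pullbacks. Given $p : A \to T$, we write $A^K_T \simeq A^K \times_{T^K} T$ for the cotensor in $\CC_{/T}$.

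\begin{lemma}\label{lem:cosk}
In $\CC$, the diagram $\cosk_r A$ is the restriction to $\Delta_+^\op$ of the simplicial object $[k] \mapsto A^{\sk_r\Delta^k}$. If $p : A \to T$ is a map into an $(r-1)$-type, then $A_T^{\sk_r\Delta^k} \to A^{\sk_r\Delta^k}$ is an equivalence for all $k$.
\end{lemma}
\begin{proof}
The matching maps of the second diagram are $A^{\sk_r\Delta^k} \to A^{\sk_r\partial\Delta^k}$. Hence both diagrams have invertible matching maps above degree $r$, which makes them right Kan extensions of their parts in degrees up to $r$. These parts are both constant on $A$. For the second claim, $\sk_r\Delta^k$ is $(r-1)$-connected, so that $T \to T^{\sk_r\Delta^k}$ is an equivalence.
\end{proof}

A map from $A$ to an $n$-type $T$ thus gives a cocone from $\cosk_{n+1}A$ to $T$. By Lemma~\ref{lem:N}, composition with this cocone defines the \emph{canonical functions}
\[
(T \to B) \to (A \tow{[k]}n B) \qquad\text{and}\qquad (T \to B) \to (A \tow\omega n B).
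\]
We now isolate the property of $A \to T$ which makes the second one an equivalence.

\begin{definition}
A map $Y \to Z$ in $\CC$ is \emph{surjective}, or \emph{$0$-connective}, if every monomorphism into $Z$ through which it factors is an equivalence. It is \emph{$(r+1)$-connective} if it is surjective and its diagonal $Y \to Y \times_Z Y$ is $r$-connective.
\end{definition}

These notions do not change if the map is regarded as a map in a slice.

\begin{lemma}\label{lem:surj}
Surjections are closed under composition and pullback. Pullback along a surjection $Y \to Z$ reflects equivalences of $\CC_{/Z}$.
\end{lemma}
\begin{proof}
Suppose that a composite of surjections $X \to Y \to Z$ factors through a subobject $U$ of $Z$. Then $U \times_Z Y$ is all of $Y$, and so $U$ is all of $Z$. Suppose that the pullback of $Y \to Z$ along $f : Z' \to Z$ factors through a subobject $U$ of $Z'$. Then $Y \to Z$ factors through the subobject $\Pi_f U$, which is therefore all of $Z$, and so $U$ is all of $Z'$. Finally, if a map $g$ over $Z$ becomes an equivalence over $Y$, then $Y \to Z$ factors through the subobject $\sm{z:Z}\mathsf{isequiv}(g_z)$.
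\end{proof}

\begin{lemma}\label{lem:cells}
If $A \to T$ is $r$-connective and $0 \leq j \leq r$, then $A_T^{\sk_jK} \to A_T^{\sk_{j-1}K}$ is surjective for every finite simplicial set $K$.
\end{lemma}
\begin{proof}
The map is a finite composite of pullbacks of $A_T^{\Delta^j} \to A_T^{\partial\Delta^j}$, which is the $j$-fold iterated diagonal of $A \to T$.
\end{proof}

\begin{definition}
We say that $\ttfc$ has \emph{$j$-truncations} if every type $A$, in every context, has a map $|{-}|_j : A \to \trunc j A$ to a $j$-type with the usual universal property, and this property is stable under substitution. It has \emph{effective $n$-truncations} if it has $j$-truncations for $-1 \leq j \leq n$ and, for $0 \leq j \leq n$, the map $\trunc{j-1}{a = a'} \to (|a|_j = |a'|_j)$ induced by $\ap$ is always an equivalence.
\end{definition}

Propositional truncations are effective by definition. All truncations are effective if every type lies in a univalent universe that is closed under truncations \cite[Theorem 7.3.12]{book}.

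\begin{lemma}\label{lem:connective}
If $\ttfc$ has effective $n$-truncations, then $|{-}|_n : A \to \trunc n A$ is $(n+1)$-connective.
\end{lemma}
\begin{proof}
A subobject of $\trunc n A$ is an $n$-type. If $|{-}|_n$ factors through it, then its inclusion has a section by the universal property, and is thus an equivalence. So $|{-}|_n$ is surjective, which settles the case $n \equiv -1$. For $n \geq 0$, regard its diagonal as a map in the context $a,a' : A$. It is then $\ap : (a = a') \to (|a|_n = |a'|_n)$. This is an $(n-1)$-truncation map, and hence $n$-connective by induction.
\end{proof}

\section{The Main Theorem}\label{sec:main}

Fix a type $T$ and an object $P$ of $\CC_{/T}$. For $Y$ over $T$, we write $P(Y)$ for the space $\Map_{/T}(Y,P)$. We assume:
\begin{equation}\label{eq:star}
\text{$\ttfc$ has Reedy $\omega^\op$-limits, or $P \to T$ is $m$-truncated for some finite $m$.} \tag{$*$}
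\end{equation}
The first lemma is a fibrewise form of Kraus's theorem. As in his proof, the point is that being an equivalence is a proposition, so that we may assume an inhabitant.

\begin{lemma}\label{lem:cech}
Let $Y \to Z$ be a surjection over $T$, with \v{C}ech nerve $Y_l \defeq Y \times_Z \cdots \times_Z Y$ ($l+1$ factors). Then $P(Z) \to \lim_{[l] \in \Delta} P(Y_l)$ is an equivalence.
\end{lemma}
\begin{proof}
After pulling $P$ back, we may assume that $Z$ is $T$. The cosimplicial object of exponentials $P^{Y_l}$ in $\CC_{/Z}$ has a limit $L$, by \eqref{eq:star} and Lemma~\ref{lem:countable} or~\ref{lem:stable}. Pullback to $Y$ preserves limits and exponentials. Over $Y$, the map $Y \to Z$ acquires a section, so its augmented \v{C}ech nerve is split, and $P \to L$ becomes an equivalence \cite[Lemma 6.1.3.16]{htt}. By Lemma~\ref{lem:surj}, $P \to L$ is itself an equivalence. The claim follows by taking sections over $Z$.
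\end{proof}

The second ingredient is combinatorial. Fix $j \geq 0$. Let $Q_l^k$ be the simplicial set obtained from $l+1$ copies of $\sk_j\Delta^k$ by identifying their subcomplexes $\sk_{j-1}\Delta^k$. A simplex of $Q^k_l$ is a pair $(i,x)$, where $i \in [l]$ is a label and $x : [d] \to [k]$ is a monotone map with at most $j+1$ values; the label is ignored if $x$ has at most $j$ values. This defines a functor of $([l],[k]) \in \Delta \times \Delta$, and $Q^k_0$ is $\sk_j\Delta^k$.

\begin{lemma}\label{lem:homotopy}
Let $\Phi$ be any functor from finite simplicial sets to the $\infty$-category of spaces. Then $[l] \mapsto \lim_{[k] \in \Delta}\Phi(Q^k_l)$ sends all morphisms of $\Delta$ to equivalences.
\end{lemma}
\begin{proof}
By ``2-out-of-3'', it is enough to treat the maps $[l] \to [0]$. Such a map has the section $0 \mapsto 0$. So we have to show that the endomorphisms $e(i,x) \defeq (0,x)$ of the $Q^k_l$ induce the identity on the limit of $F([k]) \defeq \Phi(Q^k_l)$, up to homotopy.

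For a monotone map $\alpha : [k] \to [1]$, define $H_\alpha : Q^k_l \to Q^k_l$ by
\[
H_\alpha(i,x) \defeq \begin{cases} (i,x) & \text{if $\alpha \circ x$ is constantly $0$,}\\ (0,x) & \text{otherwise.}\end{cases}
\]
This is a simplicial map. Indeed, a simplex $x \circ \theta$ either has the same image as $x$, in which case the same clause applies to both, or it has at most $j$ values, in which case its label is ignored. The maps $H_\alpha$ are natural in $\alpha \in \Delta_{/[1]}$. Writing $u : \Delta_{/[1]} \to \Delta$ for the projection, we get an endomorphism $H_*$ of $\lim (F \circ u)$.

The comma category of $u$ over $[k]$ is the category of simplices of $\Delta^1 \times \Delta^k$, which is weakly contractible. Hence $u^* : \lim F \to \lim(F \circ u)$ is an equivalence \cite[Theorem 4.1.3.1]{htt}. The constant maps with values $0$ and $1$ give sections $v_0$ and $v_1$ of $u$. Both $v_0^*$ and $v_1^*$ are inverse to $u^*$, so they are homotopic equivalences. Along $v_0$, the transformation $H$ is the identity, and along $v_1$ it is $e$. Therefore
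\[
e_* \circ v_1^* \;\simeq\; v_1^* \circ H_* \;\simeq\; v_0^* \circ H_* \;\simeq\; v_0^* \;\simeq\; v_1^*,
\]
and $e_*$ is homotopic to the identity.
\end{proof}

\begin{mainlemma}\label{lem:main}
Assume \eqref{eq:star}. If $A \to T$ is $r$-connective, then
\[
P(T) \to \lim_{[k] \in \Delta} P\big(A_T^{\sk_r\Delta^k}\big)
\]
is an equivalence.
\end{mainlemma}
\begin{proof}
Put $\Phi(K) \defeq P(A^K_T)$, a covariant functor of $K$. Since $\Phi(\emptyset)$ is $P(T)$ and $\Delta$ is weakly contractible, the map in question is the composite of the maps
\begin{equation}\label{eq:step}
\lim_{[k]}\Phi(\sk_{j-1}\Delta^k) \to \lim_{[k]}\Phi(\sk_j\Delta^k), \qquad 0 \leq j \leq r.
\end{equation}
Fix $j$. For each $k$, the simplicial object $[l] \mapsto A_T^{Q^k_l}$ is the \v{C}ech nerve of the map $A_T^{\sk_j\Delta^k} \to A_T^{\sk_{j-1}\Delta^k}$, which is surjective by Lemma~\ref{lem:cells}. Now \eqref{eq:step} factors as
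\[
\lim_{[k]}\Phi(\sk_{j-1}\Delta^k) \to \lim_{[k]}\lim_{[l]}\Phi(Q^k_l) \simeq \lim_{[l]}\lim_{[k]}\Phi(Q^k_l) \to \lim_{[k]}\Phi(Q^k_0).
\]
The first map is an equivalence by Lemma~\ref{lem:cech}. The last one is the projection to $[l] \equiv [0]$, and it is an equivalence by Lemma~\ref{lem:homotopy}.
\end{proof}

\begin{theorem}[General universal property of the $n$-truncation]\label{thm:main}
Let $n \geq -1$, and let $\ttfc$ be a type-theoretic fibration category with function extensionality and Reedy $\omega^\op$-limits. If $A \to T$ is an $(n+1)$-connective map into an $n$-type, then the canonical function $(T \to B) \to (A \tow\omega n B)$ is a homotopy equivalence for every type $B$. In particular, if $\ttfc$ has effective $n$-truncations, then
\[
(\trunc n A \to B) \;\simeq\; (A \tow\omega n B)
\]
for all types $A$ and $B$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a type, and take $P$ to be $T \times B^\Gamma$, so that $P(Y) \simeq \Map(\Gamma,B^Y)$. By Lemmata~\ref{lem:N} and~\ref{lem:cosk}, the functor $\Map(\Gamma,-)$ sends the canonical function to the map of Main Lemma~\ref{lem:main} with $r \equiv n+1$. The first claim follows by the Yoneda lemma, and the second by Lemma~\ref{lem:connective}.
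\end{proof}

Taking a non-constant family $P$ in Main Lemma~\ref{lem:main} gives the corresponding description of dependent functions on $\trunc n A$.

\section{Truncated Codomains}\label{sec:finite}

\begin{theorem}[Finite universal property of the $n$-truncation]\label{thm:finite}
Let $n \geq -1$ and $m \geq -2$. Assume that $\ttfc$ has effective $n$-truncations, but not necessarily Reedy $\omega^\op$-limits. For every type $A$ and every $m$-type $B$, the canonical function
\[
(\trunc n A \to B) \to (A \tow{[m+1]}n B)
\]
is a homotopy equivalence.
\end{theorem}
\begin{proof}
Let $X$ be $\cosk_{n+1}A$. By Lemmata~\ref{lem:N} and~\ref{lem:stable}, the codomain is the limit of the $B^{X_j}$ over all of $\Delta_+$. The proof of Theorem~\ref{thm:main} now applies, with \eqref{eq:star} satisfied because $B^\Gamma$ is an $m$-type.
\end{proof}

Applied to the syntactic category, in a context which contains $A$, $B$ and a proof that $B$ is an $m$-type, this yields a theorem of homotopy type theory for each pair of numerals $n$ and $m$. For $m \leq n$ the ordinary universal property is enough. In all other cases, the last level cannot be omitted.

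\begin{proposition}\label{prop:sharp}
For all $m > n \geq -1$ there are Kan complexes $A$ and $B$, with $B$ an $m$-type, such that the canonical function $(\trunc n A \to B) \to (A \tow{[m]}n B)$ is not an equivalence.
\end{proposition}
\begin{proof}
Let $A$ be $K(\Z/2,n+1)$, so that $\trunc n A$ is contractible. Let $Y$ be the homotopy colimit of $X \defeq \cosk_{n+1}A$ in degrees up to $m$. By Lemma~\ref{lem:N}, the function in question is the inclusion of the constant maps $B \to B^Y$.

If $m \equiv n+1$, take $B \defeq A$. The diagram $X$ is constant in degrees up to $m$, so the identity of $A$ extends to a map $Y \to B$. This map is not homotopic to a constant one.

If $m \geq n+2$, take $B \defeq K(\Q,m)$. The complex $\sk_{n+1}\Delta^k$ is homotopy equivalent to a wedge of $\binom{k}{n+2}$ spheres of dimension $n+1$. Hence $X_k \simeq A \times (\Z/2)^{\binom k{n+2}}$. This space has a finite number $d_k$ of components, all rationally acyclic, and $d_m > d_{m-1}$. The skeletal filtration of $Y$ shows that $H_m(Y;\Q)$ is the kernel of a linear map $\Q^{d_m} \to \Q^{d_{m-1}}$, and thus nonzero. So $B^Y$ is disconnected, while $B$ is connected.
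\end{proof}

\section{A Counterexample Without Univalence}\label{sec:counter}

We now show that effectivity cannot be dropped from Theorem~\ref{thm:main}. Our source of models is the following. By Gepner and Kock \cite[Section 7]{gk}, every presentable locally cartesian closed $\infty$-category is presented by a right proper, locally cartesian closed model category whose cofibrations are the monomorphisms. Its fibrant objects form a type-theoretic fibration category with function extensionality and Reedy $\omega^\op$-limits \cite[Sections 2, 5 and 11]{shulman}, whose localisation is the given $\infty$-category. It has $j$-truncations for all $j$, since these exist in every slice and are preserved by pullback \cite[Propositions 5.5.6.18 and 5.5.6.28]{htt}.

Fix $n \geq 0$ and a Kan complex $G$ of type $K(\Z,n+1)$. Let
\[
V(r) \defeq \{x_1,\ldots,x_r\} \sqcup G \sqcup \{*\}
\]
be the space of \emph{terms} in $r$ variables; the terms in $G \sqcup \{*\}$ are \emph{constants}. Let $I$ be the simplicial category whose objects are the natural numbers, with $I(r,s) \defeq V(r)^s$ and with substitution as composition. It has finite products, given by addition. We write $\PP$ for the $\infty$-category of presheaves of spaces on $I$, and $y$ for the Yoneda embedding. Thus $V$ is $y(1)$, and $y(0)$ is terminal.

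Let $B \subset V$ be the constant presheaf with value $G$, and form the pushout
\[
W \defeq V \sqcup_B \unit.
\]
Then $W(r)$ is the set $\pi_0V(r)$, and its two constants give a monomorphism $\bool \to W$. We think of $W$ as an interval, and we force it to be contractible by nullification \cite{rss}. Call a map of $\PP$ \emph{null} if it is right orthogonal to all projections $Z \times W \to Z$. It suffices to test representable $Z$. Let $\MM \subset \PP$ be the full subcategory of those $X$ for which $X \to \unit$ is null.

\begin{lemma}\label{lem:M}
The $\infty$-category $\MM$ is presentable and locally cartesian closed. It is closed in $\PP$ under limits, dependent products and subobjects.
\end{lemma}
\begin{proof}
As the localisation at a set of maps, $\MM$ is presentable and closed under limits. Null maps are closed under composition, and every map between objects of $\MM$ is null. The projections $Z \times W \to Z$ are stable under pullback, so by adjunction the dependent product of a null map is null. Hence $\MM$ is closed under dependent products. Finally, $Z \times W \to Z$ has a section, so every monomorphism is null.
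\end{proof}

Although $W$ has become contractible, $V$ is not affected.

\begin{lemma}\label{lem:V}
The presheaf $V$ lies in $\MM$.
\end{lemma}
\begin{proof}
By the definition of $W$ and the Yoneda lemma,
\[
\Map(y(r) \times W, V) \;\simeq\; V(r+1) \times_{V(r)^G} V(r).
\]
Here $V(r) \to V(r)^G$ is the inclusion of the constant maps. It is an inclusion of components, because $G$ is $n$-connected and $V(r)$ is an $(n+1)$-type \cite[Lemma 8.6.1]{book}. The other map substitutes the points of $G$ for $x_{r+1}$. The pullback thus consists of those components of $V(r+1) \simeq V(r) \sqcup \{x_{r+1}\}$ on which this substitution gives a map $G \to V(r)$ that is homotopic to a constant one. This is the case on $V(r)$. It is not the case for $x_{r+1}$, as $G$ is not contractible. So the canonical map from $V(r)$ to the pullback is an equivalence.
\end{proof}

Let $A \subset V^{n+2}$ and $T \subset W^{n+2}$ be the presheaves of those tuples in which at least one entry is a constant. So $T$ is the boundary of an $(n+2)$-dimensional cube. By the two lemmata, $A$ and $B$ lie in $\MM$, and both are $(n+1)$-types. The map $A \to T$ is levelwise the projection to the set of components, and its fibres are powers of $G$. It is therefore the $n$-truncation of $A$ in $\PP$, and it is $(n+1)$-connective in $\PP$.

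\begin{lemma}\label{lem:sphere}
For $Y$ in $\MM$, we have $\Map(T,Y) \simeq Y(0)^{\Sn^{n+1}}$, compatibly with the inclusions of $Y(0)$ as the constant maps.
\end{lemma}
\begin{proof}
The presheaf $T$ is the union of $n+2$ subobjects, one for each coordinate. It is thus the colimit of their intersections $\bool^J \times W^{J^c}$, where $J$ ranges over the nonempty subsets of $\{1,\ldots,n+2\}$ and $J^c$ is the complement. The projections $\bool^J \times W^{J^c} \to \bool^J$ are natural in $J$, and $\Map(-,Y)$ inverts them. The colimit of the $\bool^J$ is the join of $n+2$ copies of $\bool$, which is the constant presheaf on $\Sn^{n+1}$.
\end{proof}

\begin{theorem}\label{thm:counter}
For every $n \geq 0$, there is a type-theoretic fibration category with function extensionality, all truncations and Reedy $\omega^\op$-limits which contains $(n+1)$-types $A$ and $B$ such that $\trunc n A \to B$ and $A \tow\omega n B$ are not equivalent.
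\end{theorem}
\begin{proof}
Take a type-theoretic fibration category that presents $\MM$, and $A$ and $B$ as above. If $Y$ is an $n$-type of $\MM$, it is also one of $\PP$, and Lemma~\ref{lem:sphere} gives
\[
\Map(A,Y) \simeq \Map(T,Y) \simeq Y(0)^{\Sn^{n+1}} \simeq Y(0) \simeq \Map(\unit,Y).
\]
So the $n$-truncation of $A$ in $\MM$ is $\unit$. The space of global elements of $\trunc n A \to B$ is therefore $G$, which is connected.

By Lemmata~\ref{lem:N} and~\ref{lem:cosk}, the type $A \tow\omega n B$ is built from $A$ and $B$ by limits and exponentials, so it can be computed in $\PP$. Theorem~\ref{thm:main}, applied in $\PP$ to the map $A \to T$, shows that its space of global elements is $\Map(T,B) \simeq G^{\Sn^{n+1}}$. The set of components of this space is $H^{n+1}(\Sn^{n+1};\Z) \cong \Z$.
\end{proof}

\begin{remark}
Let $f : A \to B$ be the restriction of a map $T \to B$ of degree one. The restriction map $\Map(T,B) \to \Map(A,B)$ is an inclusion of components, since $A \to T$ is $n$-connected and $B$ is an $(n+1)$-type. Hence $f$ is not homotopic to a constant map, and in $\MM$ it does not factor through $\trunc n A$. But $f$ is null on all $(n+1)$-st loop spaces, as it factors through a presheaf of sets. So univalence cannot be dropped from \cite[Theorem 2.1]{ckv} either.
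\end{remark}

\section{Coherent Constancy Without Reedy Limits}\label{sec:internal}

In this section we work inside Martin-L\"of type theory with natural numbers, function extensionality, and a universe $\UU$ that is closed under $\unit$, $\Sigma$, $\Pi$ and identity types. As in \cite{book}, recursion on $\N$ may have values in a type that involves $\UU$. All numbers are now internal variables. Fix $A : \UU$.

\begin{definition}[Stages]\label{def:stage}
A \emph{stage} $\sigma$ consists of
\[
C : \UU, \qquad P : C \to \UU, \qquad g : A \to C, \qquad h : \prd{d:D}\prd{a:A}\fst(d) = g(a),
\]
where $D \defeq \sm{c:C}P(c)$. We define $r_a : D \to P(g(a))$ by transport, $r_a(d) \defeq h(d,a)_*(\snd(d))$, and we put
\[
\Ext(\sigma) \defeq \prd{a:A}P(g(a)).
\]
For $s : \Ext(\sigma)$, the \emph{next stage} $\sigma \cdot s$ has the components
\begin{align*}
C' &\defeq D, & P'(d) &\defeq \prd{a:A} r_a(d) = s(a),\\
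g'(a) &\defeq (g(a),s(a)), & h'((d,w),a) &\defeq \mathsf{pair}^=(h(d,a),w(a)).
\end{align*}
\end{definition}

\begin{definition}[The internal tower]\label{def:tower}
Let $B : \UU$. We define a type $\Coh_{k-1} : \UU$ together with a family of stages $\sigma_k : \Coh_{k-1} \to \mathsf{Stage}$ by recursion on $k : \N$. We let $\Coh_{-1}$ be $\unit$, and $\sigma_0$ the stage with $C \defeq \unit$, with $P$ constantly $B$, and with the evident $g$ and $h$. The step is
\[
\Coh_k \defeq \sm{x : \Coh_{k-1}}\Ext(\sigma_k(x)), \qquad \sigma_{k+1}(x,s) \defeq \sigma_k(x) \cdot s.
\]
The limit of the tower is
\[
\Coh_\omega \defeq \sm{x : \prd{k:\N}\Coh_{k-1}}\prd{k:\N}\fst(x_{k+1}) = x_k.
\]
We write $\Coh_k(A,B)$ and $\Coh_\omega(A,B)$ to display the parameters.
\end{definition}

This is an ordinary iteration of an endofunction of the type $\sm{X:\UU}(X \to \mathsf{Stage})$. No equation has to be verified for it to be well-typed. We write $P_k(x)$ and $D_k(x)$ for the family and the total type of the stage $\sigma_k(x)$, and put
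\[
L_k \defeq \sm{x : \Coh_{k-1}}D_k(x).
\]
The next two lemmata correspond to the steps of expanding and contracting in \cite{kraus}.

\begin{lemma}\label{lem:expand}
For all $k : \N$, the map $L_{k+1} \to L_k$ which sends $((x,s),(d,w))$ to $(x,d)$ is an equivalence.
\end{lemma}
\begin{proof}
Its fibre over $(x,d)$ is $\sm{s : \prd{a:A}P(g(a))}\prd{a:A}r_a(d) = s(a)$, formed in the stage $\sigma_k(x)$. By the distributivity of $\Pi$ over $\Sigma$, this is a product of singletons.
\end{proof}

Hence the limit of the tower $L$ is equivalent to $L_0 \simeq B$. The projections $L_k \to \Coh_{k-1}$ form a map of towers, and on limits we get a function $\gamma : B \to \Coh_\omega$.

\begin{lemma}\label{lem:contract}
Given $a_0 : A$, the function $\gamma$ is an equivalence.
\end{lemma}
\begin{proof}
By distributivity and the description of paths in $\Sigma$-types, the fibre of $\gamma$ over $(x,e) : \Coh_\omega$ is equivalent to
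\[
\sm{d : \prd{k:\N}D_k(x_k)}\prd{k:\N}\,t_k(d_{k+1}) = d_k.
\]
Here $t_k$ is the projection $D_{k+1}(x_{k+1}) \to D_k(\fst(x_{k+1}))$, followed by transport along $e_k$. The component $h(-,a_0)$ of the stage $\sigma_{k+1}(x_{k+1})$ is a homotopy from this projection to a constant map. We may thus replace $t_k$ by a constant map, say with value $z_k$. The fibre becomes $\prd{k:\N}\sm{d : D_k(x_k)}z_k = d$, which is contractible.
\end{proof}

\begin{theorem}[Internal universal property of the propositional truncation]\label{thm:internal}
Assume in addition that there are propositional truncations. For all $A, B : \UU$, there is a canonical equivalence
\[
(\ptrunc A \to B) \;\simeq\; \Coh_\omega(A,B).
\]
For a variable $m \geq -2$, if $B$ is an $m$-type, then its composite with the projection to $\Coh_{m+1}(A,B)$ is an equivalence as well.
\end{theorem}
\begin{proof}
Being an equivalence is a proposition, so Lemma~\ref{lem:contract} gives $\ptrunc A \to \mathsf{isequiv}(\gamma)$. Composition with $\gamma$ is therefore an equivalence
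\[
(\ptrunc A \to B) \;\simeq\; (\ptrunc A \to \Coh_\omega).
\]
Call a type $Y$ \emph{$\ptrunc A$-null} if $Y \to (\ptrunc A \to Y)$ is an equivalence. Every type of the form $\prd{a:A}Y(a)$ is $\ptrunc A$-null, because $\ptrunc A \times A \simeq A$. By distributivity and function extensionality, $\ptrunc A$-null types are closed under $\unit$, $\Sigma$, identity types and arbitrary products. So every $\Coh_k$ is $\ptrunc A$-null, by induction on $k$, and hence so is $\Coh_\omega$. This proves the first claim.

Let $B$ be an $m$-type. The values of $P'$ are products of identity types of values of $P$. By induction on $k$, the values of $P_k(x)$ are thus $\max(m-k,-2)$-types. For $k \geq m+2$, the type $\Ext(\sigma_k(x))$ is then contractible, and $\Coh_k \to \Coh_{k-1}$ is an equivalence. It follows that $\Coh_\omega \to \Coh_{m+1}$ is an equivalence.
\end{proof}

\section{Comparing the Two Towers}\label{sec:compare}

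It remains to show that Definition~\ref{def:tower} produces the tower of \cite{kraus}. Numbers are external again. For a numeral $k$, the type $\Coh_k(A,B)$ unfolds to an expression in $\unit$, $\Sigma$, $\Pi$ and identity types, which has a meaning in every $\ttfc$. The Yoneda embedding of $\CC$ into its presheaves is fully faithful and preserves finite limits and dependent products. We may thus compare the towers among presheaves, where colimits exist and are stable under pullback. As usual, an assumption such as $a : A$ means that we pass to a slice.

We first describe stages in a form that is invariant under equivalence. A stage is a map $D \to C$ together with, for each $a : A$, a factorisation $D \to \unit \to C$ of this map; the factorisation is given by $g(a)$ and $h(-,a)$. The type $P(g(a))$ is the pullback $F_a \defeq D \times_C \unit$, and $r_a$ is the section of $F_a \to D$ induced by the factorisation. Given $s : \prd{a:A}F_a$, the next stage is the map $D' \to D$, where
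\begin{equation}\label{eq:next}
D' \simeq \sm{d:D}\prd{a:A}r_a(d) = s(a),
\end{equation}
with the factorisations $D' \to \unit \xrightarrow{s(a)} F_a \to D$.

Let $Z^k$ be the semi-simplicial object which is $A^{j+1}$ in degrees $j \leq k$ and empty above, and let $J_k$ be its colimit. Thus $J_{-1}$ is empty and $J_0$ is $A$. By Lemma~\ref{lem:N},
\begin{equation}\label{eq:J}
(A \tow{[k]}{} B) \;\simeq\; B^{J_k}.
\end{equation}
The cone $Z^\triangleright$ on a semi-simplicial object $Z$ is obtained by adding a new last vertex, so that $Z^\triangleright_j$ is $Z_j \sqcup Z_{j-1}$, with $Z_{-1} \defeq \unit$. Its colimit is $\unit$. Indeed, as a functor from semi-simplicial objects to pointed objects, this colimit preserves colimits, and it is trivial on the product of an object with a representable.

For $a : A$, sending the new vertex to $a$ defines a map $(Z^{k-1})^\triangleright \to Z^k$ which extends the inclusion of $Z^{k-1}$. On colimits, we get a factorisation
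\[
\nu^k_a : \quad J_{k-1} \to \unit \to J_k
\]
of the inclusion. For $k \geq 1$, let $R$ be the pushout $J_{k-1} \sqcup_{J_{k-2}} \unit$. Then $\nu^{k-1}_a$ induces a retraction $q_a : R \to J_{k-1}$ of the map $J_{k-1} \to R$.

\begin{lemma}\label{lem:james}
For $k \geq 1$ there is a pushout square
\[
\begin{tikzcd}
A \times R \ar[r,"\fst"] \ar[d,"q"'] & A \ar[d]\\
J_{k-1} \ar[r] & J_k,
\end{tikzcd}
\]
and $\nu^k_a$ is the factorisation $J_{k-1} \to R \to \unit \to J_k$ which this square gives at $a$.
\end{lemma}
\begin{proof}
Consider the square of semi-simplicial objects
\[
\begin{tikzcd}
A \times \big(Z^{k-1} \sqcup_{Z^{k-2}} (Z^{k-2})^\triangleright\big) \ar[r] \ar[d] & A \times (Z^{k-1})^\triangleright \ar[d]\\
Z^{k-1} \ar[r] & Z^k,
\end{tikzcd}
\]
whose vertical maps send the new vertex to the given point of $A$. It is built from sums of powers of $A$ and maps that select coordinates, and it commutes strictly. In every degree other than $k$, both horizontal maps are equivalences. In degree $k$, the left column is empty and the right column is $A \times A^k \simeq A^{k+1}$. So the square is a pushout, and taking colimits gives the stated square. At $a$, its right column is the map by which $\nu^k_a$ was defined.
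\end{proof}

For $x : Y \to B$, let $\Cone(x) \defeq \sm{b:B}\prd{y:Y}b = x(y)$ be the fibre of $B \to B^Y$ over $x$. This is a contravariant functor on objects over $B$. It sends pushouts to pullbacks, and its value is contractible if $Y$ is $\unit$. It therefore turns factorisations through $\unit$ into factorisations through $\unit$.

\begin{theorem}\label{thm:compare}
For every numeral $k$, there is an equivalence
\[
\Coh_k(A,B) \;\simeq\; (A \tow{[k]}{} B),
\]
in every $\ttfc$ and in particular in the syntax with variables $A, B : \UU$. Up to homotopy, these equivalences commute with the projections of the two towers and, if there are propositional truncations, with the canonical functions from $\ptrunc A \to B$.
\end{theorem}
\begin{proof}
By induction on $k \geq 1$, we construct an equivalence $\Coh_{k-1} \simeq B^{J_{k-1}}$ with the following property. For $x : J_{k-1} \to B$, the stage $\sigma_k(x)$ is the restriction map $\Cone(x) \to \Cone(x|_{J_{k-2}})$, with the factorisations obtained by applying $\Cone$ to the $\nu_a^{k-1}$.

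Let $k \equiv 1$. Up to unit factors, $\Coh_0$ is $A \to B$, and the stage $\sigma_1(x)$ has $C \equiv B$, $D \equiv \Cone(x)$, $g \equiv x$ and $h((b,u),a) = u(a)$. This is the claim.

Assume the claim for $k$, and fix $x$. Applying $\Cone$ to the pushout that defines $R$ gives $F_a \simeq \Cone(x \circ q_a)$. Under this equivalence, $F_a \to D$ is restriction along $J_{k-1} \to R$, and its section $r_a$ is restriction along $q_a$. By Lemma~\ref{lem:james}, the fibre of $B^{J_k} \to B^{J_{k-1}}$ over $x$ is
\[
\prd{a:A}\Cone(x \circ q_a) \;\simeq\; \Ext(\sigma_k(x)).
\]
This gives an equivalence $\Coh_k \simeq B^{J_k}$ over the previous one.

Let $x' : J_k \to B$ correspond to $(x,s)$, and let $x'_a : \unit \to B$ be its value at the point $a$ of the pushout. The restriction map from the contractible type $\Cone(x'_a)$ to $F_a$ picks out $s(a)$. By Lemma~\ref{lem:james} again, to extend $d : \Cone(x)$ to an element of $\Cone(x')$ is to lift, for each $a$, the element $r_a(d)$ along this map. Hence $\Cone(x')$ is the type $D'$ of \eqref{eq:next}. By the last part of the lemma, the factorisation obtained from $\nu^k_a$ is
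\[
\Cone(x') \to \Cone(x'_a) \to F_a \to D,
\]
which is the factorisation of the next stage. This completes the induction, and \eqref{eq:J} gives the required equivalences.

Under them, $L_{k+1} \to \Coh_k$ becomes the projection from $\sm{x : B^{J_k}}\Cone(x) \simeq B$. So $\gamma$ becomes the inclusion of the constant maps $B \to B^{J_k}$. The two canonical functions therefore agree under the assumption $\ptrunc A$. As their codomain is $\ptrunc A$-null, they agree.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

The equivalence \eqref{eq:kraus} extends to all truncation levels under univalence, and $n \equiv -1$ is the only level at which it holds with no assumption on identity types. We have shown that effectivity is sufficient and that it cannot simply be omitted. We do not claim that it is necessary in every individual model.

At the level $n \equiv -1$, the Reedy limits can be removed. For $n \geq 0$ we have only a weaker internal statement. If $p : A \to Z$ is any function, with image $\mathsf{im}(p) \defeq \sm{z:Z}\ptrunc{\mathsf{fib}_p(z)}$, then currying and Theorem~\ref{thm:internal} give
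\[
(\mathsf{im}(p) \to B) \;\simeq\; \prd{z:Z}\Coh_\omega(\mathsf{fib}_p(z),B).
\]
Under univalence, $\trunc n A$ is the image of the function $A \to (A \to \UU)$ which sends $a$ to $\lambda a'.\trunc{n-1}{a' = a}$ \cite{rijke}. Working in the next universe, we thus get a description of $\trunc n A \to B$ for a variable $n$ and arbitrary $B$. However, its conditions mention $(n-1)$-truncations, whereas those of $A \tow\omega n B$ mention no truncation at all. We have not defined the types $A \tow{[k]}n B$ for a variable $k$ when $n \geq 0$. Lemma~\ref{lem:james} uses that every simplex of $\cosk_0 A$ can be joined to every vertex in exactly one way, and this fails for higher coskeleta. For the same reason, our recursion does not define semi-simplicial types.

\end{document}
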